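# Capacity Region of the Energy Harvesting Gaussian MAC Within a Gap Independent of the Number of Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-user Gaussian multiple access channel (MAC) whose transmitters have finite batteries, recharged by independent i.i.d. energy arrivals that the receiver does not observe. We approximate the entire capacity region by a single-letter region. It is built from ordinary Gaussian MAC regions in which mean arrival rates are replaced by effective powers, and the users share one budget for battery outages. For identical devices with arbitrary path gains, this region is achievable within 5 bits and cannot be exceeded by more than 7 bits. These gaps are totals over all users and hold for every $K$, battery size and arrival distribution. For arbitrary devices the second gap increases by $\log J$, where $J$ is the number of octaves occupied by the battery charging times. We also determine, up to a vanishing term, the sum-capacity of many identical users with intermittent arrivals known in advance. Such users can align their outages in a common subspace, so noncausal knowledge is worth an unbounded number of bits.

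## I. Introduction

A network of energy harvesting sensors typically has many small transmitters and one mains-powered access point. Each sensor knows how much energy it has collected, but the access point does not. When a battery runs low, the signal departs from its codeword in a way the receiver cannot predict. A capacity approximation for such a network should account for this effect and remain accurate as the number of sensors grows.

Inan, Shaviv and Özgür [1] gave an $n$-letter expression for the capacity region of the energy harvesting Gaussian MAC. They showed that it lies within 1.77 bits of the average-power AWGN region if the receiver observes all energy arrivals. Without this side information their gap is $2.85+K$ bits, although the sum-capacity grows at most logarithmically in $K$. They also asked whether correlation between the arrivals helps or hurts.

In this paper we characterize the capacity region without receiver side information, for independent arrivals, within a gap that does not depend on $K$ (Theorem 1). The approximation holds for every choice of parameters and in every direction of the rate space. It yields a formula for the sum-capacity, and it shows that independent arrivals are the least favorable ones up to the same kind of gap. We then consider transmitters that know their arrivals in advance, and find the many-user sum-capacity up to $o(1)$ (Theorem 2). For a single link, such knowledge can increase capacity [5], but by at most 3.85 bits [4]. In the MAC the increase is unbounded.

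The single link was solved for an infinite battery in [2], and approximated for a finite battery in [3], [4]. Our inner bound takes from [1], [3], [4] the ideas of geometrically decreasing power and of paying for the entropy of the power process. The effective power is the effective capacity of queueing theory [6], and exponents of this kind have been applied to battery depletion in [7], [8]. Our main contribution is a converse showing that this quantity limits all codes. Lemma 2 is an entropy counterpart of concentration bounds such as [9], and uses a determinant telescoping familiar from least squares [10]. The noncausal scheme is related to coding for defective memories [11] and to alignment in the dirty MAC [12]. Its converse uses the I-MMSE relation [13] and a comparison of estimators from [14].

## II. System Model

We write $[k]=\{1,\dots,k\}$, $a(S)=\sum_{i\in S}a_i$ and $x^+=\max\{x,0\}$. The norm $\|\cdot\|$ is Euclidean, and $\preceq$ is the positive semidefinite order. The symbol $\log$ denotes the binary logarithm. Rates are in bits in the main text and in nats in the appendices.

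The model is that of [1]. The output is $Y_t=\sum_{i=1}^K X_{it}+N_t$, with $N_t$ i.i.d. $\mathcal N(0,1)$. User $i$ has a battery of size $B_i$. Its arrivals $E_{it}$ take finitely many values in $[0,B_i]$ and have mean $\mu_i>0$. The vectors $(E_{1t},\dots,E_{Kt})$ are i.i.d. over time. The energy left at the end of slot $t$ must satisfy
$$b_{it}=\min\{b_{i,t-1}+E_{it},B_i\}-X_{it}^2\ \ge 0,\qquad b_{i0}=0,$$
for every message and every arrival sequence.

An admissible input stays admissible if the initial level is raised or the symbols are reduced in magnitude. If a user starts an interval at level $b$, harvests $a$ and spends $x$, induction shows that its final level $b'$ satisfies
$$\min\{b+a,B_i\}-x\ \le\ b'\ \le\ b+a-x. \tag{1}$$

The messages $W_i$ are independent and uniform. Except in Section V-B, encoding is causal: $X_{it}$ is a function of $(W_i,E_{i1},\dots,E_{it})$. The receiver observes only $Y^n$. We denote the capacity region under average error probability by $\mathcal C$, and the sum-capacity by $C_{\rm sum}$.

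A path gain is absorbed into the model by multiplying $B_i$ and $E_{it}$ by its square. Users for which $E_i/B_i$ has a common distribution are therefore *identical devices with arbitrary path gains*.

We compare rate regions by the total loss over all users,
$$\operatorname{gap}(\mathcal A,\mathcal B)=\max_{R\in\mathcal A}\ \min_{R'\in\mathcal B}\ \sum_{i=1}^K|R_i-R_i'| .$$

## III. Effective Power

For $s\ge1$, define the *effective power* and the *load* of user $i$ by
$$\phi_i(s)=-\frac{B_i}{s}\ln\mathbb E\big[e^{-sE_i/B_i}\big],\qquad \nu_i=\frac{\mu_i}{1+B_i}.$$
Informally, a battery drained at rate $\phi_i(s)$ is empty with probability about $e^{-s}$, and these outages cost the receiver about $\nu_ie^{-s}$ bits per slot. We use only the following properties, proved in Appendix A.

**Lemma 1.** *Omit the user index and let $s\ge 1$.*

*(a) The function $\phi(s)$ is nonincreasing, $s\phi(s)$ is nondecreasing, and $\mu/(2s)\le\phi(s)\le\mu$.*

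*(b) Let $Z=(E_1+\dots+E_T)/B$ be the normalized harvest of $T$ slots, and let $a=T\phi(s)/B$. Then*
$$\Pr(Z<1)\le e^{-s(a-1)},\qquad \Pr(Z\le a+1)\ge \tfrac12e^{-sa}.$$

## IV. Capacity Bounds

Let
$$\mathcal G(P_1,\dots,P_K)=\Big\{R\in\mathbb R_+^K:\ R(S)\le\tfrac12\log\big(1+P(S)\big)\text{ for all }S\subseteq[K]\Big\}$$
be the usual Gaussian MAC region. The exponents that meet the *outage budget* form the set
$$\mathcal S=\Big\{s\in[1,\infty)^K:\ \sum_{i=1}^K\nu_ie^{-s_i}\le1\Big\}.$$
Define
$$\mathcal C^*=\overline{\operatorname{conv}}\ \bigcup_{s\in\mathcal S}\mathcal G\big(\phi_1(s_1),\dots,\phi_K(s_K)\big).$$
The ratio $B_i/\mu_i$ is the charging time of battery $i$. Let $J$ be the number of distinct values of $\lfloor\log(B_i/\mu_i)\rfloor$. Our main result is the following.

**Theorem 1.** *Let $K$, the battery sizes and the arrival distributions be arbitrary.*

*(a) If the users' arrivals are independent, then $\operatorname{gap}(\mathcal C,\mathcal C^*)\le 7+\log J$.*

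*(b) For every joint distribution of the arrivals, $\operatorname{gap}(\mathcal C^*,\mathcal C)\le5$.*

The two parts are proved in Appendices B and C. Identical devices with arbitrary path gains have $J=1$. In general, $J$ is at most the number of device types. It is also at most $2+\log\Lambda$, where $\Lambda$ is the ratio of the longest charging time to the shortest.

The converse rests on the following observation. Whatever a user sends beyond its effective power must disappear after a poor harvest, so it creates randomness that the receiver cannot predict. A code might concentrate this randomness in a few directions of signal space. The proof therefore compares signal and randomness through matrices, and extracts from every code a vector in $\mathcal S$.

The region $\mathcal C^*$ depends only on the marginal distributions of the arrivals. The two parts of Theorem 1 and the triangle inequality thus answer the correlation question of [1], up to the gap.

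**Proposition 1.** *Let $\mathcal C$ be the capacity region under any joint distribution of the arrivals. Let $\mathcal C_{\rm ind}$ be the region under independent arrivals with the same marginals. Then $\operatorname{gap}(\mathcal C_{\rm ind},\mathcal C)\le12+\log J$.*

*Remark.* Unlike the AWGN region, $\mathcal C$ is not determined within a constant by its largest subset sum-rates. Let $B_i=2^i$, and let the $E_i$ be independent and uniform on $\{0,B_i\}$, so that $J=1$. For every $S$, the strongest member of $S$ alone comes within a constant of $\frac12\log(1+\mu(S))$.

On the other hand, $\nu_i\ge1/3$ and $\phi_i(s)\le2^i/s$. For $s\in\mathcal S$, at most $3\sqrt K$ users have $s_i\le\frac12\ln K$, so
$$\frac1K\sum_k2^{-k}\Big(1+\sum_{i\le k}\phi_i(s_i)\Big)=O(1/\ln K).$$
By Jensen's inequality and Theorem 1(a), the largest achievable value of $\frac1K\sum_kR([k])$ falls below its AWGN value by an unbounded amount.

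## V. Sum-Capacity

Throughout this section the users' arrivals are independent. The proofs are in Appendix D.

### A. Causal Energy Arrival Information

For the sum rate, the optimization over $\mathcal S$ reduces to one scalar equation.

**Proposition 2.** *Let $P^*$ be the unique positive solution of*
$$P^*=\sum_{i=1}^K\phi_i\Big(1+\ln^+\frac{P^*}{1+B_i}\Big).$$
*Then*
$$\tfrac12\log(1+P^*)-6\ \le\ C_{\rm sum}\ \le\ \tfrac12\log(1+P^*)+8+\log J .$$
*If all users have the same battery size and arrival distribution, then*
$$\Big|\,C_{\rm sum}-\tfrac12\log\Big(1+K\phi\big(1+\ln^+(K\nu)\big)\Big)\Big|\le9. \tag{2}$$

This gives a design rule. The outage probability of user $i$ should be of order $(1+B_i)/P^*$.

### B. Noncausal Energy Arrival Information

Now let each $X_{it}$ depend on $W_i$ and on the whole sequence $E_{i1},\dots,E_{in}$. The receiver still observes only $Y^n$. Denote the sum-capacity by $C^{\rm nc}_{\rm sum}$.

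**Theorem 2.** *Let all users have the same fixed battery size $B$ and arrival distribution, with $p_0=\Pr(E=0)>0$. As $K\to\infty$,*
$$C^{\rm nc}_{\rm sum}=\frac12\log\big(K\phi(\ln\ln K)\big)+o(1)=\frac12\log\frac{KB\ln(1/p_0)}{\ln\ln K}+o(1).$$

In the optimal scheme, each user subtracts from its codeword a vector that cancels it in the slots where the battery will be empty. All users choose these vectors in the same low-dimensional subspace, which the receiver discards. The outages of all $K$ users then cost little more than those of one.

Under the hypotheses of Theorem 2, the three forms of side information compare as follows.

| Knowledge of the arrivals | Sum-capacity up to $O(1)$ | Source |
|---|---|---|
| Transmitters and receiver | $\frac12\log K$ | [1] |
| Transmitters only, noncausal | $\frac12\log(K/\ln\ln K)$ | Theorem 2 |
| Transmitters only, causal | $\frac12\log(K/\ln K)$ | (2) |

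Fully correlated arrivals achieve $\frac12\log K-O(1)$ with causal encoding and no receiver side information [1]. Thus the gain from correlation can be unbounded, while Proposition 1 bounds the loss.

## VI. Conclusion

With independent arrivals unknown to the receiver, the capacity region of the energy harvesting Gaussian MAC is described by effective powers and a shared outage budget, within a gap independent of the number of users. Advance knowledge of the arrivals lets many identical users lower the required outage exponent from $\ln K$ to $\ln\ln K$. We have not optimized the constants or determined the best dependence on $J$. A matching outer bound for arbitrarily correlated arrivals, and the full noncausal region, remain open.

## Appendix A. Preliminaries

From here on we work in nats and write $c(x)=\frac12\ln(1+x)$.

### A. Proof of Lemma 1

We have $\phi(s)=-B\ln\|e^{-E/B}\|_{L^s}$, which is nonincreasing in $s$ and at most $\mu$ by Jensen's inequality. The function $s\phi(s)=-B\ln\mathbb Ee^{-sE/B}$ is nondecreasing. Since $e^{-x}\le1-x/2$ on $[0,1]$, we get $s\phi(s)\ge\phi(1)\ge\mu/2$.

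For (b), note that $\mathbb Ee^{-sZ}=e^{-sa}$. The first bound is Markov's inequality. The second follows from $e^{-sa}\le\Pr(Z\le a+1)+e^{-s(a+1)}$ and $e^{-s}\le\frac12$. ∎

### B. Weighted Sum Rates

All our regions are compact, convex, and closed under decreasing coordinates within $\mathbb R_+^K$. For such a region, put $M_{\mathcal B}(w)=\max_{R\in\mathcal B}w\cdot R$. The $\ell_1$ distance from $R\ge0$ to $\mathcal B$ equals
$$\min_{R'\in\mathcal B}\sum_i(R_i-R_i')^+=\min_{R'\in\mathcal B}\ \max_{w\in[0,1]^K}w\cdot(R-R').$$
The minimax theorem gives
$$\operatorname{gap}(\mathcal A,\mathcal B)=\max_{w\in[0,1]^K}\big(M_{\mathcal A}(w)-M_{\mathcal B}(w)\big). \tag{3}$$

In Appendices B and C we fix $w$ and label the users so that $1\ge w_1\ge\dots\ge w_K\ge w_{K+1}=0$. The numbers $d_k=w_k-w_{k+1}$ are nonnegative and sum to at most one. We have
$$w\cdot R=\sum_kd_kR([k]),\qquad M_{\mathcal G(P)}(w)=\sum_kd_k\,c\big(P([k])\big). \tag{4}$$
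The second identity holds because successive decoding in the order $K,\dots,1$ meets the constraints for all sets $[k]$ with equality.

## Appendix B. Capacity Outer Bound

We use the following standard facts about positive definite matrices [15]:

- Inversion is operator decreasing and operator convex.
- The map $G\mapsto G^\alpha$ is operator increasing for $0<\alpha\le1$.
- The function $\ln\det$ is concave.
- For $A,A'\succeq0$, we have $\det(I+A+A')\le\det(I+A)\det(I+A')$.

### A. The Entropy of a Sum of Independent Vectors

**Lemma 2.** *Let $v_1,\dots,v_m$ be independent random vectors in $\mathbb R^T$ with $\|v_j\|^2\le L_j$, for constants $L_j\ge1$. Let $\beta_1,\dots,\beta_m$ be uniform signs and $N$ a standard Gaussian vector, independent of each other and of the $v_j$. Then*
$$I\Big(\beta;\ \sum_j\beta_jv_j+N\ \Big|\ v\Big)\ \ge\ \frac14\ln\det\Big(I+\sum_j\frac{\mathbb E[v_jv_j^{\mathsf T}]}{L_j}\Big).$$

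*Proof.* Order the indices so that $L_1\le\dots\le L_m$, and put $Y_j=\sum_{k\le j}\beta_kv_k+N$. By the chain rule in decreasing order of $j$, the left side equals $\sum_jI(\beta_j;Y_j|v)$.

Fix $v$ and $j$. Let $C=I+\sum_{k<j}v_kv_k^{\mathsf T}$ and $q=v_j^{\mathsf T}C^{-1}v_j$. The statistic $\zeta=v_j^{\mathsf T}C^{-1}Y_j$ satisfies $\mathbb E[\beta_j\zeta]=q$ and $\mathbb E\zeta^2=q^2+q$. Pinsker's inequality and Cauchy–Schwarz give
$$I(\beta_j;Y_j)\ \ge\ \tfrac12\,\mathbb E\big[\mathbb E[\beta_j|Y_j]^2\big]\ \ge\ \frac{q}{2(1+q)}.$$

Let $F_j=I+\sum_{k\le j}v_kv_k^{\mathsf T}/L_k$. The ordering implies $C\preceq L_jF_{j-1}$. Hence $q\ge q':=v_j^{\mathsf T}F_{j-1}^{-1}v_j/L_j$. Since $q'\le1$, the last display is at least $q'/4$.

Now average over $v$. The vector $v_j$ is independent of $F_{j-1}$. Convexity of the inverse and concavity of $\ln\det$ therefore yield
$$\mathbb Eq'\ \ge\ \operatorname{tr}\big((\mathbb EF_{j-1})^{-1}(\mathbb EF_j-\mathbb EF_{j-1})\big)\ \ge\ \ln\det\mathbb EF_j-\ln\det\mathbb EF_{j-1}.$$
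Summing over $j$ completes the proof. ∎

### B. Excess Power Creates Entropy

Let $u=\lceil2\log J\rceil$ and $\sigma_0=2^{9+u}\le1024J^2$. Choose a power of two $\sigma_{\max}>\sigma_0$ with $e^{-\sigma_{\max}}\sum_i\nu_i\le\frac12$. A *level* is a power of two $\sigma\in[\sigma_0,\sigma_{\max}]$. Put $\alpha_\sigma=(\ln\sigma)/\sigma$.

Let $T_{i\sigma}$ be the power of two in the interval $[B_i/\phi_i(\sigma),\,2B_i/\phi_i(\sigma))$. A *class* is a pair $\kappa=(\sigma,T)$ such that $T=T_{i\sigma}$ for some $i$. These users $i$ are its members.

If $B_i/\mu_i\in[2^j,2^{j+1})$, Lemma 1(a) gives $T_{i\sigma}\in[2^j,2^{j+3}\sigma)$. The number $N_\sigma$ of classes at level $\sigma$ is therefore at most $J(3+\log\sigma)$. Since $J\le2^{u/2}$,
$$\sum_\sigma N_\sigma\alpha_\sigma\le J\ln2\sum_{k\ge9+u}\frac{k(k+3)}{2^k}=J\ln 2\,\frac{(u+11)(u+12)}{2^{8+u}}\le\frac{132\ln 2}{256}<\frac12. \tag{5}$$
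In particular, $N_\sigma\le\sigma$.

Fix a causal code of blocklength $n$. By appending a bounded number of zeros, we may assume that every $T_{i\sigma}$ divides $n$. Write $X_i,N\in\mathbb R^n$ for the inputs and the noise, and $W$ for the collection of all messages. Define
$$Y_S=\sum_{i\in S}X_i+N,\qquad \Delta(S)=h(Y_S|W)-h(N).$$
The inputs are independent given $W$, so $\Delta$ is nondecreasing in $S$.

**Lemma 3.** *For each user $i$ and level $\sigma$ there is an $n\times n$ matrix $\Gamma_{i\sigma}\succeq0$, block diagonal with blocks of size $T_{i\sigma}$, such that the following hold.*

*(a) For every $G\succeq I$ with this block structure,*
$$\frac1n\mathbb E\big[X_i^{\mathsf T}G^{-\alpha_\sigma}X_i\big]\le30\phi_i(\sigma)+2e^{5\sigma}(1+B_i)\,\frac1n\operatorname{tr}(G^{-2}\Gamma_{i\sigma}).$$

*(b) For every class $\kappa=(\sigma,T)$ and every $S\subseteq[K]$,*
$$\ln\det\Big(I+\sum_{i\in S\cap\kappa}\Gamma_{i\sigma}\Big)\le4\Delta(S).$$

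*Proof.* We first construct the matrix, omitting $i$ and $\sigma$ from the subscripts. Divide the block into frames of $T$ slots. Let $Q$ be the law of the arrival vector $\mathbf e$ of one frame, and let $Z(\mathbf e)$ be its sum divided by $B$. Since $1\le T\phi(\sigma)/B<2$, Lemma 1 gives
$$Q(Z\le3)\ge\rho:=\tfrac12e^{-2\sigma},\qquad \mathbb EZ\le4\sigma .$$
Also $\operatorname{Var}Z\le\mathbb EZ$, so $\mathbb EZ^2\le20\sigma^2$. Let $Q'$ be $Q$ conditioned on $Z\le3$.

The *past* of frame $f$ consists of the user's message and its arrivals in earlier frames. By causality, given the past, the input in frame $f$ is a function $x(\mathbf e)$ of that frame's arrivals. By (1), $\|x(\mathbf e)\|^2\le B(1+Z(\mathbf e))$.

Let $\mathbf e$ be the true arrivals, and draw $\mathbf e'\sim Q'$ independently. Set
$$\xi_f=\big(x(\mathbf e)-x(\mathbf e')\big)\,\mathbf 1\{Z(\mathbf e)\le20\sigma^2\}. \tag{6}$$
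Since $\|x(\mathbf e')\|^2\le4B$, we have
$$\|\xi_f\|^2\le50\sigma^2B,\qquad \mathbb E\|\xi_f\|^2\le(10+8\sigma)B\le9\sigma B,$$
and
$$\mathbb E\|x(\mathbf e)-\xi_f\|^2\le4B+B\,\mathbb E\big[(1+Z)\mathbf 1\{Z>20\sigma^2\}\big]\le4B+\frac{2B\,\mathbb EZ^2}{20\sigma^2}\le6B.$$
Let $V$ be block diagonal with blocks $V_f=\mathbb E[\xi_f\xi_f^{\mathsf T}]$, where the expectation includes the past. Define
$$\Gamma=\frac{e^{-3\sigma}}{1+B}\,V .$$

*Part (a).* For $g\ge1$ we have $g^{-\alpha_\sigma}\le\sigma^{-1}+e^{2\sigma}g^{-2}$. The first term suffices when $g\ge e^\sigma$, and the second suffices otherwise.

Let $\xi$ be the concatenation of the $\xi_f$. The matrix $G^{-\alpha_\sigma}\preceq I$ is block diagonal, so
$$
\begin{aligned}
\mathbb E[X^{\mathsf T}G^{-\alpha_\sigma}X]&\le2\,\mathbb E\|X-\xi\|^2+2\operatorname{tr}(G^{-\alpha_\sigma}V)\\
&\le(12+18)\frac{nB}{T}+2e^{2\sigma}\operatorname{tr}(G^{-2}V).
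\end{aligned}
$$
Since $B/T\le\phi(\sigma)$, this proves (a).

*Part (b).* By monotonicity of $\Delta$, we may assume that all users in $S$ belong to $\kappa$. Since $\rho Q'\le Q$, there is a probability law $Q''$ with
$$Q=\rho\,\frac{Q+Q'}2+(1-\rho)Q''.$$
We may therefore generate the arrivals as follows, independently for each user and frame. Draw a uniform sign $\beta$, and then proceed in one of two ways:

- With probability $\rho$, draw $(\mathbf e,\mathbf e')\sim Q\times Q'$. Use $\mathbf e$ if $\beta=1$ and $\mathbf e'$ otherwise.
- With probability $1-\rho$, use a draw from $Q''$.

Let $\mathcal F_f$ consist of all messages, all arrivals before frame $f$, and all choices and draws for frame $f$ except the signs.

Put $v_i=\xi_f/2$ in the first case, with $\xi_f$ computed from the pair by (6). Put $v_i=0$ in the second case. If the first case occurs with $Z(\mathbf e)>20\sigma^2$, include that user's sign in $\mathcal F_f$ and replace $\beta_i$ by a fresh uniform sign.

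With these conventions, the input of user $i$ in frame $f$ is an $\mathcal F_f$-measurable vector plus $\beta_iv_i$. The signs $\beta_i$ are independent of $\mathcal F_f$. The $v_i$ are $\mathcal F_f$-measurable. They are also independent, because each depends only on its own user's variables.

Take $L_i=13\sigma^2(1+B_i)$. Then $\|v_i\|^2\le L_i$, and since $\sigma\ge512$,
$$\frac{\mathbb E[v_iv_i^{\mathsf T}]}{L_i}=\frac{e^{-2\sigma}V_{if}}{104\sigma^2(1+B_i)}\succeq\frac{e^{-3\sigma}V_{if}}{1+B_i}.$$
Given $\mathcal F_f$, the outputs of earlier frames depend only on earlier noise. The chain rule and conditioning thus give
$$\Delta(S)\ge\sum_f\big(h(Y_{S,f}|\mathcal F_f)-h(N_f)\big)=\sum_fI\Big(\beta;\sum_{i\in S}\beta_iv_i+N_f\ \Big|\ v\Big).$$
Apply Lemma 2 to each frame and add the log determinants of the blocks. ∎

### C. Proof of Theorem 1(a)

For each $k$ and each class $\kappa=(\sigma,T)$, define
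$$G_{k\kappa}=I+\sum_{i\in[k]\cap\kappa}\Gamma_{i\sigma},\qquad A_k=I+\sum_{\kappa=(\sigma,T)}\big(G_{k\kappa}^{\alpha_\sigma}-I\big).$$
Then $I\preceq A_1\preceq\dots\preceq A_K$, and $A_k\succeq G_{k\kappa}^{\alpha_\sigma}$ for each class. Lemma 3(b) and (5) give
$$\ln\det A_k\le\sum_\kappa\alpha_\sigma\ln\det G_{k\kappa}\le2\Delta([k]). \tag{7}$$
Define the discounted powers
$$P_i=\frac1n\mathbb E[X_i^{\mathsf T}A_i^{-1}X_i].$$
They satisfy $P_i\le\frac1n\mathbb E\|X_i\|^2\le\mu_i$.

*Step 1: the discounted powers bound the rates.* Let $\Sigma=I+\sum_{i\le k}\operatorname{Cov}(X_i)$ be the covariance of $Y_{[k]}$. Since $A_k^{-1}\preceq A_i^{-1}\preceq I$ for $i\le k$,
$$\operatorname{tr}(A_k^{-1}\Sigma)\le n\big(1+P([k])\big).$$
Apply the arithmetic–geometric mean inequality to the eigenvalues of $A_k^{-1}\Sigma$. Together with (7), this gives
$$h(Y_{[k]})-h(N)\le\tfrac12\ln\det\Sigma\le\tfrac12\ln\det A_k+n\,c\big(P([k])\big)\le\Delta([k])+n\,c\big(P([k])\big).$$
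The output $Y^n$ is $Y_{[k]}$ plus a vector independent of $(W_{[k]},Y_{[k]})$. Hence
$$I(W_{[k]};Y^n)\le I(W_{[k]};Y_{[k]})=h(Y_{[k]})-h(N)-\Delta([k])\le n\,c\big(P([k])\big). \tag{8}$$

*Step 2: the discounted powers obey the outage budget.* Let
$$q_{i\sigma}=\frac1n\operatorname{tr}(G_{i\kappa}^{-2}\Gamma_{i\sigma}),\qquad\text{where }\kappa=(\sigma,T_{i\sigma}).$$
Convexity of $G\mapsto\operatorname{tr}G^{-1}$ gives $nq_{i\sigma}\le\operatorname{tr}G_{i-1,\kappa}^{-1}-\operatorname{tr}G_{i\kappa}^{-1}$. These bounds telescope within each class, so
$$\sum_iq_{i\sigma}\le N_\sigma\le\sigma. \tag{9}$$

Call level $\sigma$ *quiet* for user $i$ if $e^{5\sigma}(1+B_i)q_{i\sigma}\le\phi_i(\sigma)$. In that case, Lemma 3(a) and $A_i^{-1}\preceq G_{i\kappa}^{-\alpha_\sigma}$ give $P_i\le32\phi_i(\sigma)$. Otherwise, Lemma 1(a) gives $\nu_i\le2\sigma e^{5\sigma}q_{i\sigma}$. By (9), the users for which $\sigma$ is not quiet have total load at most $2\sigma^2e^{5\sigma}$.

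Let $\sigma_i$ be the lowest level that is not quiet for user $i$, or $\sigma_{\max}$ if there is none. Set $s_i=6\sigma_i$. Then
$$\sum_i\nu_ie^{-s_i}\le\frac12+\sum_\sigma2\sigma^2e^{-\sigma}\le1,$$
so $s\in\mathcal S$.

If $\sigma_i>\sigma_0$, then $\sigma_i/2$ is quiet, and $P_i\le32\phi_i(\sigma_i/2)\le384\,\phi_i(s_i)$. If $\sigma_i=\sigma_0$, then $P_i\le\mu_i\le12\sigma_0\phi_i(s_i)$. In both cases,
$$P_i\le12\sigma_0\,\phi_i(s_i). \tag{10}$$

*Step 3: conclusion.* By (4), (8) and (10), every code satisfies
$$\frac1n\sum_kd_kI(W_{[k]};Y^n)\le M_{\mathcal C^*}(w)+\tfrac12\ln(12\sigma_0).$$
The right side does not depend on the code, so by Fano's inequality it bounds $M_{\mathcal C}(w)$. In bits, the additive term is at most $\frac12\log(12288J^2)<7+\log J$. The claim follows from (3). ∎

## Appendix C. Capacity Inner Bound

We prove Theorem 1(b). Fix $s\in\mathcal S$ and write $\phi_i=\phi_i(s_i)$.

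*The policy.* User $i$ divides time into frames of length $T_i=\lceil3B_i/\phi_i\rceil\le4B_i/\phi_i$. A frame is *good* if its harvest is at least $B_i$, and *bad* otherwise. By Lemma 1(b), a frame is bad with probability $\epsilon_i\le e^{-2s_i}$.

Let $k_{it}$ be the number of consecutive bad frames immediately before the frame containing slot $t$. Set $k_{it}=\infty$ until a good frame has been completed. The user sends
$$X_{it}=\sqrt{g_i2^{-k_{it}}}\;U_{it},\qquad g_i=\frac{B_i}{3T_i}\in\Big[\frac{\phi_i}{12},\frac{\phi_i}9\Big],$$
where the $U_{it}$ are i.i.d. uniform on $[-1,1]$ and independent of the arrivals.

A frame with index $k$ spends at most $2^{-k}B_i/3$. We claim that it starts with at least twice that amount. After a bad frame, at least $2^{-k}B_i/3$ remains, as required for index $k+1$. After a good frame, at least $2B_i/3$ remains by (1). The claim follows by induction, and the policy is admissible.

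Restarting the policy every $n$ slots gives a memoryless MAC with inputs $U_i=(U_{i1},\dots,U_{in})$, as in the proof of [1, Theorem 1]. Successive decoding gives
$$M_{\mathcal C}(w)\ge\frac1n\sum_kd_k\,I(U_{[k]};Y^n|U_{[k]^c}). \tag{11}$$
For any $S$, we bound the two terms of $I(U_S;Y^n|U_{S^c})=h(Y^n|U_{S^c})-h(Y^n|U)$ as $n\to\infty$.

*The first term.* Condition on all arrivals and apply the entropy power inequality in each slot. This gives
$$
\begin{aligned}
h(Y^n|U_{S^c})-h(N)&\ge\sum_t\mathbb E\,c\Big(\frac2{\pi e}\sum_{i\in S}g_i2^{-k_{it}}\Big)\\
&\ge\sum_t\mathbb E\,c\Big(\sum_{i\in S}\phi_i2^{-k_{it}}\Big)-\frac n2\ln(6\pi e).
\end{aligned}
$$
When all $k_{it}$ are finite, concavity of the logarithm yields
$$c\Big(\sum_{i\in S}\phi_i2^{-k_{it}}\Big)\ge c\big(\phi(S)\big)-\frac{\ln2}2\sum_{i\in S}\frac{\phi_i}{1+\phi(S)}\,k_{it}.$$
The probability that they are all finite tends to one as $t\to\infty$. Moreover,
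$$\mathbb E\big[k_{it}\mathbf 1\{k_{it}<\infty\}\big]\le\frac{\epsilon_i}{1-\epsilon_i}\le\frac1{e^2-1}.$$
Since $\frac12\ln(6\pi e)+\frac{\ln2}{2(e^2-1)}<2.03$, we obtain
$$\frac1n\big(h(Y^n|U_{S^c})-h(N)\big)\ge c\big(\phi(S)\big)-2.03-o(1). \tag{12}$$

*The second term.* Let $\Theta$ record the good and bad frames of all users with $B_i\ge1$. The binary entropy of $\epsilon$ is at most $\epsilon\ln(e/\epsilon)\le2\sqrt\epsilon$. Subadditivity of entropy gives
$$\frac1nH(\Theta)\le\sum_{i:B_i\ge1}\frac{2e^{-s_i}}{T_i}+o(1)\le\frac43\sum_{i:B_i\ge1}\nu_ie^{-s_i}+o(1).$$

Given $(U,\Theta)$, we can subtract these users' inputs from $Y_t$. We can also subtract $\sqrt{g_i}\,U_{it}$ for every other user. What remains is
$$N_t+\sum_{i:B_i<1}\sqrt{g_i}\,(2^{-k_{it}/2}-1)U_{it}.$$
The summands are uncorrelated under any joint law of the arrivals, because the $U_{it}$ are independent and centered. Once every user has completed one frame, the second moment is therefore at most
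$$1+\sum_{i:B_i<1}g_i\epsilon_i\le1+\sum_{i:B_i<1}\nu_ie^{-s_i}.$$
Use $h(Y^n|U)\le H(\Theta)+h(Y^n|U,\Theta)$, the Gaussian maximum entropy bound and the outage budget. This gives
$$\frac1n\big(h(Y^n|U)-h(N)\big)\le\frac43+o(1). \tag{13}$$

By (4) and (11)–(13), $M_{\mathcal C}(w)\ge M_{\mathcal G(\phi)}(w)-3.37$. The constant is less than 5 bits. Take the supremum over $s\in\mathcal S$ and apply (3). ∎

## Appendix D. Sum-Capacity

### A. Proof of Proposition 2

The right side of the equation for $P^*$ is positive, bounded, continuous and nonincreasing. Hence there is exactly one solution. Let $t_i=1+\ln^+(P^*/(1+B_i))$. By Theorem 1, it suffices to prove
$$\frac{P^*}2\le\sup_{s\in\mathcal S}\sum_i\phi_i(s_i)\le3P^*. \tag{14}$$

We have $\mu_i\le2t_i\phi_i(t_i)$, $2t_ie^{-t_i}\le1$ and $e^{-t_i}\le(1+B_i)/P^*$. Together these give $\nu_ie^{-2t_i}\le\phi_i(t_i)/P^*$, so $(2t_1,\dots,2t_K)\in\mathcal S$. Since $\phi_i(2t_i)\ge\phi_i(t_i)/2$, the lower bound follows.

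Now take any $s\in\mathcal S$. If $s_i\ge t_i-1$, then $t_i\le2s_i$, and so $\phi_i(s_i)\le2\phi_i(t_i)$. Otherwise $1+B_i\le P^*e^{-s_i}$, and so $\phi_i(s_i)\le\mu_i\le P^*\nu_ie^{-s_i}$. Summing over the users proves (14).

For identical users, let $t$ be the common value of the $t_i$ and put $t'=1+\ln^+(K\nu)$. Lemma 1(a) gives $t\le t'\le t+\ln(2t)\le2t$. Thus $K\phi(t')\le P^*\le2K\phi(t')$, which implies (2). ∎

### B. Proof of Theorem 2: Achievability

Put $s=\ln\ln K$ and $\lambda=\ln(1/p_0)$. As $s\to\infty$ we have $s\phi(s)\to B\lambda$, so the two expressions in the theorem agree. Fix $\eta\in(0,1)$, take $K$ large, and let $P=\phi((1+\eta)s)$. Since $E$ is not constant, $P<\mu$.

*Outage slots.* Consider a reference battery that starts empty and spends $P$ in every slot in which it can. In the other slots, called *outages*, it spends nothing. Its level is at least that of the recursion $b'_t=\min\{b'_{t-1}+E_t,B\}-P$ with $b'_0=0$. An outage at time $t$ implies $b'_t<0$. Unrolling the recursion, it implies
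$$\sum_{k=1}^t(P-E_k)>0\qquad\text{or}\qquad\max_{1\le j\le t}\ \sum_{k=j+1}^t(P-E_k)>B-P.$$
The probability of the first event tends to zero as $t\to\infty$.

For $\theta=(1+\eta)s/B$ we have $\mathbb Ee^{\theta(P-E)}=1$ and $\theta P\le\lambda$. By the maximal inequality for nonnegative martingales, the second event has probability at most
$$e^{-\theta(B-P)}\le\frac\epsilon3,\qquad\text{where }\epsilon:=\frac3{p_0}(\ln K)^{-1-\eta}.$$

Choose $m_0$ so that the expected fraction of outages in the first $m_0$ slots is at most $\epsilon/2$. Empty the reference battery every $m_0$ slots. Let $m\ge K$ be a large multiple of $m_0$, and put $r=\lfloor\epsilon m\rfloor$. Let $F$ be the event that every user's outage set $O_i\subseteq[m]$ has at most $r$ elements. By the law of large numbers, $\Pr(F)\ge1-1/K$ for large $m$.

Any input that vanishes on $O_i$ and has magnitude at most $\sqrt P$ elsewhere is admissible for user $i$.

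*A common subspace.* We use the null space property from compressed sensing. There is a constant $C_\eta$ such that, for $1\le r\le m/2$, some subspace $\mathcal V\subseteq\mathbb R^m$ of dimension at most $C_\eta r\ln(em/r)$ satisfies
$$\|y_O\|_1\le\eta\|y_{O^c}\|_1\qquad\text{for all }y\in\mathcal V^\perp\text{ and }|O|\le r. \tag{15}$$
Indeed, the kernel of a matrix with restricted isometry constant $\delta$ of order $2r$ satisfies (15) with constant $\sqrt2\delta/(1-\delta)$ [16, Lemma 2.2]. Such matrices exist with the stated number of rows [17]. In our case,
$$\frac{\dim\mathcal V}m\le C_\eta\,\epsilon\ln(e/\epsilon)=o(1/\ln K). \tag{16}$$

Let $A=\sqrt P/(1+\eta)$, and suppose $\|u\|_\infty\le A$ and $|O|\le r$. By (15), the functional $y_{O^c}\mapsto-\langle u_O,y_O\rangle$, for $y\in\mathcal V^\perp$, is well defined and bounded by $\eta A\|y_{O^c}\|_1$. By the Hahn–Banach theorem, it is represented by a vector $\zeta$ with $\|\zeta\|_\infty\le\eta A$.

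The vector $z$ equal to $u$ on $O$ and to $\zeta$ on $O^c$ is orthogonal to $\mathcal V^\perp$, so $z\in\mathcal V$. Let $z(u,O)$ be the vector of least Euclidean norm with these properties. Then $u-z(u,O)$ vanishes on $O$ and has magnitude at most $\sqrt P$ elsewhere.

*The rate.* Let $U_i\in\mathbb R^m$ have i.i.d. entries, uniform on $\{x:(1-\eta)A\le|x|\le A\}$. User $i$ knows $O_i$ in advance. It sends $U_i-z(U_i,O_i)$ if $|O_i|\le r$, and is silent otherwise. Repeating this in successive blocks gives a memoryless MAC, so the sum rate $I(U;Y^m)/m$ is achievable.

Let $Y'=\sum_iU_i+N$, and let $\Pi$ be the orthogonal projection onto $\mathcal V^\perp$. The event $F$ is independent of $(U,N)$, and on $F$ we have $\Pi Y^m=\Pi Y'$. Hence
$$I(U;Y^m)\ge\Pr(F)\,I(U;\Pi Y')-\ln2.$$
Apply the Gaussian maximum entropy bound to the component of $Y'$ in $\mathcal V$. This gives
$$I(U;\Pi Y')\ge h(Y')-h(N)-(\dim\mathcal V)\,c(KA^2).$$

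The law of $U_{11}/A$ does not depend on $K$ and has finite differential entropy. For such a law, the entropy of the normalized i.i.d. sum converges to that of the Gaussian with the same variance [18]. Therefore
$$\frac1m\big(h(Y')-h(N)\big)\ge h\Big(\sum_iU_{i1}\Big)-\frac12\ln(2\pi e)\ge\frac12\ln\big(K(1-\eta)^2A^2\big)-o(1).$$
Together with (16), these bounds yield
$$C^{\rm nc}_{\rm sum}\ge\frac12\ln\Big(\frac{KB\lambda}s\cdot\frac{(1-\eta)^2}{(1+\eta)^3}\Big)-o(1).$$
Since $\eta$ is arbitrary, the lower bound follows.

### C. Proof of Theorem 2: Converse

Fix $\eta\in(0,1)$. Put $T=\lfloor(1-\eta)s/\lambda\rfloor$ and $\rho=p_0^T\ge(\ln K)^{-1+\eta}$. Take a noncausal code, padded so that $T$ divides $n$. With $\Delta$ as in Appendix B, let
$$\bar P=\frac1{nK}\sum_i\mathbb E\|X_i\|^2\le\mu,\qquad \delta=\frac1n\Delta([K]).$$
The inputs are independent, so
$$\frac1nI(W;Y^n)\le c(K\bar P)-\delta. \tag{17}$$
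If $\delta>\ln s$, the right side is below $\frac12\ln(KB\lambda/s)$ for large $K$. We may therefore assume $\delta\le\ln s$. We will bound the single-user quantity
$$\bar I=\frac1{nK}\sum_iI(X_i;X_i+N|W_i)$$
from both sides.

*Upper bound on $\bar I$.* Let $nD_i(\tau)$ be the minimum mean-square error in estimating $X_i$ from $(W_i,X_i+\sqrt\tau N)$. Let $\bar D(\tau)\le\mu$ be the average of the $D_i(\tau)$. Similarly, let $nD_\Sigma(v)$ be the error in estimating $\sum_iX_i$ from $(W,\sum_iX_i+\sqrt vN)$. The I-MMSE relation [13] states that
$$\bar I=\frac12\int_1^\infty\frac{\bar D(\tau)}{\tau^2}\,d\tau,\qquad\delta=\frac12\int_1^\infty\frac{D_\Sigma(v)}{v^2}\,dv.$$

Fix $\tau\ge1$ and $v\in[\tau,K\tau]$. Select the $k=\lfloor v/\tau\rfloor$ users with the largest $D_i(\tau)$. Suppose an estimator sees $W$, each selected input in its own independent noise of variance $\tau$, and all other inputs exactly. Its error for the sum is the total of the selected users' errors.

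Since $k\tau\le v$, this estimator can simulate the observation $\sum_iX_i+\sqrt vN$. Hence
$$D_\Sigma(v)\ge k\bar D(\tau)\ge\frac v{2\tau}\bar D(\tau).$$
Integrating over $v\in[\tau,K\tau]$ gives $\bar D(\tau)\le4\tau\delta/\ln K$. Use this bound for $\tau\le\ln K$, and $\bar D(\tau)\le\mu$ for larger $\tau$. We obtain
$$\bar I\le\frac{2\delta s+\mu/2}{\ln K}. \tag{18}$$

*Lower bound on $\bar I$.* Fix a user and let $\tilde Y=X_i+N$. Divide the block into frames of length $T$, and let $\chi_f$ indicate that all arrivals in frame $f$ are zero. The $\chi_f$ are independent of each other and of $W_i$, and $\Pr(\chi_f=1)=\rho$.

Let $p_f$ be the density of $\tilde Y_f$, and $p_f'$ its density given $\chi_f=1$. Then
$$I(X_i;\tilde Y|W_i)=I(E_i^n;\tilde Y,W_i)\ge\sum_fI(\chi_f;\tilde Y_f)\ge\rho\sum_fD(p_f'\|p_f).$$

When $\chi_f=1$, (1) gives $\|X_{if}\|^2\le B$, even for a noncausal encoder. Thus the mean of $\|\tilde Y_f\|^2$ under $p_f$ exceeds its mean under $p'_f$ by at least $\mathbb E\|X_{if}\|^2-B$.

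Every symbol satisfies $X_{it}^2\le B$. Under either density, the second moment of $\|\tilde Y_f\|^2$ is therefore at most $c_BT^2$, where $c_B=B^2+6B+3$. Cauchy–Schwarz gives
$$\Big(\big(\mathbb E\|X_{if}\|^2-B\big)^+\Big)^2\le4c_BT^2\int\Big(\sqrt{p_f}-\sqrt{p_f'}\Big)^2\le4c_BT^2\,D(p_f'\|p_f).$$
Averaging over frames and users and applying Jensen's inequality, we get
$$\bar I\ge\frac{\rho}{4c_BT}\big((\bar P-B/T)^+\big)^2. \tag{19}$$

*Conclusion.* Combine (18) and (19) with $\delta\le\ln s$ and $\rho\ln K\ge e^{\eta s}$. This gives
$$\big((\bar P-B/T)^+\big)^2\le4c_BT\,(2s\ln s+\mu/2)\,e^{-\eta s}=o(s^{-2}).$$
Hence, uniformly over the codes under consideration,
$$\bar P\le(1+o(1))\,\frac{B\lambda}{(1-\eta)s}.$$
By (17) and Fano's inequality,
$$C^{\rm nc}_{\rm sum}\le\frac12\ln\frac{KB\lambda}{(1-\eta)s}+o(1).$$
Letting $\eta\to0$ completes the proof of Theorem 2. ∎
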